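\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Gi}{\mathbb{G}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uM}{\underline{\mathrm{M}}}
\newcommand{\ual}{\underline{\alpha}}
\newcommand{\la}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\catqot}{/\!\!/}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
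\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{A short construction of the moduli spaces\\
of decorated vector bundles over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus $g$ and $\rho$ a
homogeneous representation of $\GL(r)$. A theorem of Schmitt provides
projective moduli spaces for $\delta$-semistable triples $(E,M,\tau)$, made up
of a vector bundle, a line bundle, and a non-zero homomorphism
$\tau\colon E_\rho\to M$. We give a short proof of this theorem. The moduli
space is obtained directly as the GIT quotient of a projective scheme. To
compare the two notions of semistability, we replace each member of a
filtration by its largest subbundle without first cohomology. The proof needs
no quot-scheme, no Le Potier--Simpson estimate, and no valuative criterion. It
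is also effective: for $\rho$ polynomial of degree $a$, no twisting is required
once $\deg E>r(2g-1)+a\delta$.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper is concerned with vector bundles on a curve which carry an extra
structure, and with the shortest way to their moduli spaces.

We begin with some history. The moduli space of semistable vector bundles on a
curve was constructed by Seshadri \cite{Se} with Mumford's Geometric Invariant
Theory \cite{GIT}. The later constructions of Gieseker \cite{Gi} and Simpson
\cite{Si} were adapted, one problem at a time, to framed bundles, Higgs bundles,
conic bundles, and many other objects. Schmitt \cite{Sch} treated all of these
at once. For a homogeneous representation $\rho$ of $\GL(r)$ and a positive
rational number $\delta$, he defined $\delta$-semistability for triples
$(E,M,\tau\colon E_\rho\to M)$ and proved that the semistable triples have a
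projective moduli space; see also his book \cite{Book}. The result was carried
over to higher dimensions by G\'omez and Sols \cite{GS}, to positive
characteristic in \cite{GLSS}, and to bundles with a further decoration at a
point by Beck \cite{Be}. For the related problem of gauged maps,
Halpern-Leistner and Fernandez Herrero \cite{HH} replace GIT by the theory of
$\Theta$-stratifications and good moduli spaces of stacks.

The GIT constructions just mentioned build a parameter space over a
quot-scheme. In \cite{Sch}, this space is then mapped to a projective
\emph{Gieseker space}, and most of the work goes into two tasks.
\begin{itemize}
\item \textbf{Properness.} The map to the Gieseker space must be shown to be
proper over the semistable locus. For this, one extends families over a
discrete valuation ring, removes torsion from the special fibre, and bounds the
bundles which result.
\item \textbf{Comparison.} GIT semistability must be identified with
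$\delta$-semistability. For this, one introduces sectional semistability as an
intermediate notion. The members of a filtration are divided into those lying
in a bounded family and those of very small slope. The latter are discarded
with the help of the Le Potier--Simpson estimate and a bound for the resulting
change of weight.
\end{itemize}
We avoid the first task by writing down equations for a closed subscheme $Y$ of
the Gieseker space. Every point of $Y$ defines a triple, possibly of too small
a degree, and a few lines show that the degree is correct at semistable points.
So $Y^{ss}$ itself carries the locally universal family, and the moduli space
is $Y^{ss}\catqot\SL(U)$. For the second task, we attach to a bundle $A$ its
largest subbundle $A_+$ with $H^1(A_+)=0$. This operation preserves inclusions,
so it can be applied to a whole filtration. In a suitable normalization, the
contribution of $\tau$ to the weight cannot grow when a filtration shrinks. The
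comparison then consists of two inequalities, whose cases of equality also
settle stability and polystability. All conditions of the form ``$n$ large
enough'' are replaced by the single inequality (\ref{theta}).

Several ingredients are borrowed. The theorem, the semistability concept, and
the Gieseker space with its linearization are those of \cite{Sch}, which builds
on \cite{Gi}. Working with a closed subscheme of the Gieseker space is Mukai's
method for undecorated bundles of rank two \cite[Chapter~10]{Mk}, and our $Y$
is a space of quasi-maps in the style of Drinfeld (see \cite{Br}). Testing
semistability on the kernel of a homomorphism to $\omega_X$ is a familiar
device; it occurs in \cite{Pa}, in \cite{Mk}, and, for decorated bundles, in
\cite[\S5.1]{Be}. We do not know of an earlier use of the operation
$A\mapsto A_+$ on filtrations for the comparison. No result of \cite{Sch} or of
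its successors is used.

Section~1 states the standard results on which we rely and proves four
elementary lemmas. Section~2 recalls the moduli problem, states the theorem,
and proves it. Section~3 evaluates the bound in some examples.

\subsection*{Notations and conventions}
\begin{itemize}
\item $X$ is a smooth projective curve of genus $g\ge2$ over $\C$. Parameter
schemes are separated and of finite type over $\C$, and points are closed
points.
\item $\Pe(\cdot)$ parameterizes quotients of rank one, and $\pi_S$ is the
projection $S\times X\to S$.
\item For a representation $\rho\colon\GL(r)\to\GL(V)$ and a vector bundle $E$
of rank $r$, the associated bundle with fibre $V$ is $E_\rho$.
\item For a vector space or bundle $A$, we put
$A_{a,c}:=(A^{\otimes a})^{\oplus c}$.
\item In statements about (semi)stability, ``$(\ge)$'' stands for ``$\ge$'' in
the semistable case and for ``$>$'' in the stable case.
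\end{itemize}

\section{Preliminaries}

\subsection{Representations of the general linear group}

A representation $\rho\colon\GL(r)\to\GL(V)$ is \emph{homogeneous} if the
centre acts through a single character. It is \emph{polynomial of degree $a$}
if its matrix entries are homogeneous polynomials of degree $a$.

\begin{Lem}\label{Rep}
If $\rho$ is homogeneous, then $\rho\otimes\det^b$ is polynomial for large $b$.
A polynomial representation of degree $a$ is a quotient of $(\C^r)_{a,c}$ for
some $c$.
\end{Lem}
\begin{proof}
A regular function on $\GL(r)$ is a polynomial divided by a power of the
determinant. This gives the first claim. The irreducible summands of a
polynomial representation of degree $a$ are Schur modules for partitions of
$a$, hence summands of $(\C^r)^{\otimes a}$ \cite[\S15.5]{FH}.
\end{proof}

Whenever $\rho$ is polynomial, we fix such a quotient map. It induces
surjections $E_{a,c}\to E_\rho$. For a vector space $U$, a homomorphism
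$q\colon U\otimes\Oh\to E$ therefore yields
\[
q_\rho\colon U_{a,c}\otimes\Oh\lra E_{a,c}\lra E_\rho ,
\]
and $q_\rho$ is surjective if $q$ is.

\subsection{Basic concepts from GIT}

Let a reductive group $G$ act on a projective scheme $Y$, with a linearization
in an ample line bundle. We write $Y^s\subset Y^{ss}$ for the open subschemes
of stable and semistable points, where stability includes finiteness of the
stabilizer. A semistable point is \emph{polystable} if its orbit is closed in
$Y^{ss}$.

\begin{Thm}[{\cite[Theorems 1.1 and 1.10]{GIT}}]\label{Mum}
{\rm i)} There is a categorical quotient $\pi\colon Y^{ss}\to Y^{ss}\catqot G$,
and it is a projective scheme. Each fibre of $\pi$ contains exactly one orbit
of polystable points.

{\rm ii)} The fibre of $\pi$ through a stable point is its orbit. If
$Y'\subset Y^s$ is open and invariant, then $\pi(Y')$ is open and is the
categorical quotient of $Y'$. The categorical quotient of an invariant closed
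subscheme of $Y'$ is its image, a closed subscheme of $\pi(Y')$.
\end{Thm}

The last assertion expresses that taking invariants is exact in characteristic
zero. For a one parameter subgroup $\la$ of $G$ and $y\in Y$, put
$y_\infty:=\lim_{z\to\infty}\la(z)\cdot y$. Let $-\mu(\la,y)$ be the weight of
$\la$ on the fibre of the line bundle at $y_\infty$.

\begin{Thm}[{Hilbert--Mumford criterion, \cite[Theorem 2.1]{GIT},
\cite[Theorem 4.2]{Bi}}]\label{HM}
{\rm i)} The point $y$ is (semi)stable if and only if $\mu(\la,y)\ (\ge)\ 0$
for all non-trivial $\la$.

{\rm ii)} Let $y$ be semistable. If $\mu(\la,y)=0$, then $y_\infty$ is
semistable. The point $y$ is polystable if and only if $y_\infty\in G\cdot y$
for all such $\la$.
\end{Thm}

Suppose that $B$ is a $G$-module, $H$ a vector space with trivial action, and
$\phi\colon B\to H$ a non-zero linear map. For the point
$[\phi]\in\Pe(B\otimes H^\vee)$, the number $-\mu(\la,[\phi])$ is the least
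weight of $\la$ on whose eigenspace $\phi$ does not vanish. The limit is
obtained by keeping $\phi$ on this eigenspace and setting it equal to zero on
the others.

\subsection{Filtrations and one parameter subgroups}\label{Filt}

In this subsection, $\rho$ is polynomial of degree $a$. Let $A$ be a vector
space, or a vector bundle on $X$. A \emph{filtration} $A^\bullet$ is a sequence
of subspaces, or subbundles,
\[
A=A^0\supseteq A^1\supseteq A^2\supseteq\cdots,\qquad A^i=0\ \text{ for }i\gg0 .
\]
Repetitions are allowed and will play the part of weights. The filtration is
\emph{trivial} if each $A^i$ is $0$ or $A$. We put
$\gr A:=\bigoplus_i A^i/A^{i+1}$. Locally, every filtration comes from a
grading $A=\bigoplus_{n\ge0}A_{(n)}$ by the rule
$A^i=\bigoplus_{n\ge i}A_{(n)}$.

Let $B$ be $A_{a,c}$, or $\bigwedge^rA$, or, if $A$ has rank $r$, $A_\rho$.
Write $e$ for the number of tensor factors, that is, $a$, $r$, or $a$,
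respectively. Let $B^n\subset B$ be spanned by the images of the products
$A^{i_1}\otimes\cdots\otimes A^{i_e}$ with $i_1+\cdots+i_e\ge n$, taken in all
summands. A local grading of $A$ is a $\C^*$-action, so it induces a local
grading of $B$, and this grading splits $B^\bullet$. Hence $B^\bullet$ is a
filtration, and $\gr B$ is $(\gr A)_{a,c}$, $\bigwedge^r\gr A$, or
$(\gr A)_\rho$, respectively. For a non-zero homomorphism $\phi\colon B\to H$,
we define
\[
\nu=\nu(A^\bullet,\phi):=\max\{\,n\mid\phi(B^n)\ne0\,\},\qquad
\gr\phi\colon\gr B\lra B^\nu/B^{\nu+1}\overset{\phi}{\lra}H .
\]
Two properties are immediate from the definition:
\begin{align}
\nu(\widetilde A^\bullet,\phi)&\le\nu(A^\bullet,\phi)
 &&\text{if $\widetilde A^i\subseteq A^i$ for all $i$,}\label{mono}\\
0\le\nu(A^\bullet,\phi)&\le en&&\text{if $A^{n+1}=0$.}\label{range}
\end{align}

\begin{Lem}\label{OPS}
Let $A\neq0$ be a graded vector space as above, and put
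$D:=\sum_{i\ge1}\dim A^i$. Let $\la$ act on $A_{(n)}$ with weight $D-n\dim A$.

{\rm i)} $\la$ is a one parameter subgroup of $\SL(A)$, and it is trivial if
and only if $A^\bullet$ is. Every one parameter subgroup of $\SL(A)$ has a
positive power of this form.

{\rm ii)} We have $\mu(\la,[\phi])=\dim A\cdot\nu(A^\bullet,\phi)-eD$. If the
grading is used to identify $\gr A$ with $A$, then $[\phi]_\infty=[\gr\phi]$.
\end{Lem}
\begin{proof}
Since $D=\sum_n n\dim A_{(n)}$, the weights add up to zero. They all vanish
exactly when only one $A_{(n)}$ is non-zero. Given a one parameter subgroup
$\la'$ of $\SL(A)$ with largest weight $\gamma$, let $A_{(n)}$ be its
eigenspace of weight $\gamma-n$. Then $D=\gamma\dim A$, so
$\la=(\la')^{\dim A}$. For ii), note that $\la$ acts on $B_{(n)}$ with weight
$eD-n\dim A$.
\end{proof}

Now let $q\colon U\otimes\Oh_X\to E$ be a surjection onto a bundle of rank $r$.
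For a subspace $U'\subset U$, we write $\gen{U'}$ for the smallest subbundle of
$E$ containing $q(U'\otimes\Oh_X)$. A filtration $U^\bullet$ of $U$ gives the
filtration $\gen{U^\bullet}$ of $E$ and a homomorphism
$\gr q\colon\gr U\otimes\Oh_X\to\gr E$.

\begin{Lem}\label{Gen}
Let $\tau\colon E_\rho\to M$ be a non-zero homomorphism to a line bundle. Put
$s:=\bigwedge^rq$, $t:=\tau\circ q_\rho$, and $E^\bullet:=\gen{U^\bullet}$.
Then, with the usual identification $\det(\gr E)=\det E$,
\begin{align*}
\nu(U^\bullet,s)&=\textstyle\sum_{i\ge1}\rk E^i,&
\gr s&=\textstyle\bigwedge^r(\gr q),\\
\nu(U^\bullet,t)&=\nu(E^\bullet,\tau),&
\gr t&=\gr\tau\circ(\gr q)_\rho .
\end{align*}
\end{Lem}
\begin{proof}
Everything can be checked at the generic point of $X$. There, $q$ maps
$U^i\otimes\Oh_X$ \emph{onto} $E^i$. Thus $f=\bigwedge^rq$ and $f=q_\rho$ map
each step of the induced filtration onto the corresponding step. For such a map
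$f$, the homomorphisms $\phi\circ f$ and $\phi$ have the same $\nu$, and
$\gr(\phi\circ f)=\gr\phi\circ\gr f$. Apply this to $\phi=\tau$ and to
$\phi=\id_{\det E}$. In the second case, $\gr(\det E)$ is concentrated in
degree $\sum_i i\rk(E^i/E^{i+1})=\sum_{i\ge1}\rk E^i$.
\end{proof}

\subsection{Sections in families}\label{Fam}

\begin{Thm}[{\cite[7.7.6 and 7.7.9]{EGA}}]
For a vector bundle $\mathcal{A}$ on $S\times X$, there are a coherent sheaf
$\cQ$ on $S$ and isomorphisms
$H^0(T\times X,\mathcal{A}_T\otimes\pi_T^*N)\cong\Hom(\cQ_T,N)$, functorial in
the $S$-scheme $T$ and the coherent sheaf $N$ on $T$.
\end{Thm}

We will use two consequences.
\begin{itemize}
\item[(A)] For a section of $\mathcal{A}$, there is a closed subscheme of $S$
through which $T\to S$ factors if and only if the section vanishes on
$T\times X$. It is the zero scheme of the corresponding map $\cQ\to\Oh_S$.
\item[(B)] Let $B$ be a vector space and $n$ an integer. Consider isomorphy
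classes of pairs $(L,\phi)$, where $L$ is a line bundle on $T\times X$ of
degree $n$ on the fibres over $T$, and $\phi\colon B\otimes\Oh\to L$ is
non-zero on each fibre. This functor of $T$ is represented by a projective
scheme $\Gi(B,n)$ over $\Jac^n$, with fibre $\Pe(B\otimes H^0(L)^\vee)$ over
$[L]$.
\end{itemize}
For (B), take $\Gi(B,n):=\Pe(B\otimes\cQ)$, where $\cQ$ belongs to a Poincar\'e
bundle $\mathcal{L}$ on $\Jac^n\times X$. Indeed,
$L\cong\mathcal{L}_T\otimes\pi_T^*N$ for a unique morphism $T\to\Jac^n$ and a
line bundle $N$, and isomorphisms between such bundles $L$ are the same as
isomorphisms between the bundles $N$. The map $\phi$ is non-zero on each fibre
if and only if $B\otimes\cQ_T\to N$ is surjective.

\subsection{An estimate for the number of sections}

\begin{Lem}\label{Plus}
Every vector bundle $A$ on $X$ has a largest coherent subsheaf $A_+$ with
$H^1(A_+)=0$. It is a subbundle, $A'\subseteq A$ implies $A'_+\subseteq A_+$,
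and
\[
h^0(A)\ \le\ \chi(A_+)+g\cdot(\rk A-\rk A_+).
\]
\end{Lem}
\begin{proof}
On a curve, $H^1$ is right exact and vanishes on torsion sheaves. So the class
of subsheaves with $H^1=0$ is closed under sums and under saturation. This
proves everything except the inequality, for which we use induction on the
rank. If $H^1(A)=0$, then $A_+=A$ and equality holds. Otherwise, Serre duality
gives a non-zero homomorphism $A\to\omega_X$. Its kernel $A'$ satisfies
$\rk A'=\rk A-1$ and $h^0(A)\le h^0(A')+g$. Moreover, $A'$ contains $A_+$,
because $\Hom(A_+,\omega_X)=H^1(A_+)^\vee=0$. Hence $A'_+=A_+$, and the
inequality for $A'$ gives the one for $A$.
\end{proof}

\section{Decorated vector bundles}

\subsection{The moduli functors}

The definitions in this subsection are those of \cite[\S2.1]{Sch}. Fix a
homogeneous representation $\rho\colon\GL(r)\to\GL(V)$, integers $d$ and $m$,
and $\delta\in\Q_{>0}$. A \emph{$\rho$-pair of type $(d,r,m)$} is a triple
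$(E,M,\tau)$. Here, $E$ is a vector bundle of rank $r$ and degree $d$, $M$ is a
line bundle of degree $m$, and $\tau\colon E_\rho\to M$ is non-zero. A
\emph{family} over $S$ is a triple $(E_S,M_S,\tau_S)$ on $S\times X$ which
restricts to such a pair on each fibre. Two pairs, or two families, are
\emph{equivalent} if there are isomorphisms of the vector bundles and of the
line bundles which carry one homomorphism into the other. (In \cite{Sch}, $M_S$
is recorded as a morphism $S\to\Jac^m$ together with a line bundle on $S$. As
in Section~\ref{Fam}, this leads to the same equivalence classes.)

\subsubsection{Semistable and polystable pairs}

A \emph{weighted filtration} $(E_\bullet,\ual)$ consists of subbundles
$0\subsetneq E_1\subsetneq\cdots\subsetneq E_l\subsetneq E$, $l\ge1$, and
positive rational numbers $\alpha_1,\dots,\alpha_l$. The conditions below are
unaffected by rescaling $\ual$, so we take the $\alpha_j$ to be integers. Put
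\[
M(E_\bullet,\ual):=\sum_{j=1}^l\alpha_j\,(d\rk E_j-r\deg E_j).
\]
Locally on $X$, trivialize $E$ in such a way that each $E_j$ is spanned by the
first $r_j:=\rk E_j$ basis vectors. Let $\la$ be the diagonal one parameter
subgroup of $\SL(r)$ with weight vector
\begin{equation}\label{gamma}
\sum_{j=1}^l\alpha_j\,\bigl(\underbrace{r_j-r,\dots,r_j-r}_{r_j},
\underbrace{r_j,\dots,r_j}_{r-r_j}\bigr).
\end{equation}
It decomposes $E_\rho$ locally into eigenbundles. Let $\gamma$ be the least
weight on whose eigenbundle $\tau$ is not identically zero, and put
$\mu_\rho(E_\bullet,\ual;\tau):=-\gamma$. The component of $\tau$ on this
eigenbundle defines the \emph{graded pair} $(\gr E,M,\gr\tau)$. The description
in Section~\ref{Proof} shows that these data do not depend on the
trivializations.

The pair $(E,M,\tau)$ is \emph{$\delta$-(semi)stable} if all weighted
filtrations satisfy
\[
M(E_\bullet,\ual)+\delta\,\mu_\rho(E_\bullet,\ual;\tau)\ (\ge)\ 0 .
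\]
It is \emph{$\delta$-polystable} if it is $\delta$-semistable and is equivalent
to the graded pair of each weighted filtration for which equality holds.

\begin{Rem}
In \cite{Sch}, polystability is phrased by first asking for a splitting
$E\cong\gr E$ and then comparing $\tau$ with its component of weight $\gamma$.
This is the same condition, since an arbitrary isomorphism $E\cong\gr E$ forces
the filtration to split. Indeed, for $Q=E/E_j$ the inequalities
\[
\dim\Hom(Q,E)\le\dim\Hom(Q,E_j)+\dim\Hom(Q,Q)\le\dim\Hom(Q,\gr E)
\]
are then equalities, so that $\id_Q$ lifts to $E$.
\end{Rem}

\subsubsection{The functors}

Let $\uM^{(s)s}=\uM(\rho)^{\delta\text{-}(s)s}_{d/r/m}$ assign to $S$ the set of
equivalence classes of families of $\delta$-(semi)stable $\rho$-pairs of type
$(d,r,m)$ over $S$.

Next, let $F\subset\Pe(V)$ be a closed $\GL(r)$-invariant subscheme. A family
with surjective $\tau_S$ defines a section of $\Pe(E_{S,\rho})$ over
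$S\times X$. Let $\uM^s_F\subset\uM^s$ be the subfunctor of families for which
$\tau_S$ is surjective and this section factors through the associated bundle
with fibre $F$. For a manifold $F$, this is the functor
$\uM(F,\rho)^{\delta\text{-}s}_{d/r/h}$ of stable \emph{$F$-pairs} of
\cite{Sch}, where $h$ is the homology class attached to $m$.

\subsection{The main result}

\begin{Thm}[Schmitt]\label{Main}
{\rm i)} There are a projective scheme $\cM^{ss}$, an open subscheme
$\cM^s\subset\cM^{ss}$, and natural transformations
$\vartheta^{(s)s}\colon\uM^{(s)s}\to h_{\cM^{(s)s}}$ such that:
\begin{enumerate}
\item[\rm 1.] Each natural transformation
$\vartheta'\colon\uM^{ss}\to h_{\mathcal N}$, $\mathcal N$ a scheme, equals
$h(\phi)\circ\vartheta^{ss}$ for a unique morphism
$\phi\colon\cM^{ss}\to\mathcal N$.
\item[\rm 2.] $\vartheta^s$ makes $\cM^s$ a coarse moduli space for $\uM^s$.
\item[\rm 3.] $\vartheta^{ss}(\Spec\C)$ maps the equivalence classes of
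$\delta$-polystable $\rho$-pairs of type $(d,r,m)$ bijectively onto the points
of $\cM^{ss}$.
\end{enumerate}
{\rm ii)} The functor $\uM^s_F$ has a coarse moduli space $\cM^s_F$ which is a
locally closed subscheme of $\cM^s$.
\end{Thm}

\subsection{The proof of the main result}\label{Proof}

By Lemma~\ref{Rep}, some $\rho':=\rho\otimes\det^b$ is polynomial, say of
degree $a$. Let $N$ be a line bundle of degree $n$ on $X$. The rule
\[
(E,M,\tau)\longmapsto
\bigl(E\otimes N,\ M\otimes(\det E)^{\otimes b}\otimes N^{\otimes a},\
\tau\otimes\id\bigr)
\]
identifies families of $\rho$-pairs of type $(d,r,m)$ with families of
$\rho'$-pairs of type $(d+rn,r,m+bd+an)$. It preserves $M(E_\bullet,\ual)$,
$\mu_\rho$, the formation of graded pairs, and $\Pe(E_\rho)$ with its section.
So we may and do assume that $\rho$ is polynomial of degree $a$ and that
$d>r(2g-1)+a\delta$. With $p:=\chi(E)=d+r(1-g)$, this inequality reads
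\begin{equation}\label{theta}
\theta:=\frac{p-a\delta}{r}\ >\ g .
\end{equation}

Next, we restate semistability. For a $\rho$-pair of type $(d,r,m)$ and a
filtration $E^\bullet$ in the sense of Section~\ref{Filt}, define its
\emph{weight} as
\begin{equation}\label{w}
w(E^\bullet):=\sum_{i\ge1}\bigl(\theta\rk E^i-\chi(E^i)\bigr)
+\delta\,\nu(E^\bullet,\tau).
\end{equation}
Let $E_1\subset\cdots\subset E_l$ be the distinct non-zero proper subbundles
among the $E^i$, and let $\alpha_j$ count how often $E_j$ occurs. Every
weighted filtration arises in this way. Put $R:=\sum_{i\ge1}\rk E^i$. For a
local grading which splits $E^\bullet$, the weight (\ref{gamma}) on $E_{(n)}$
is $R-nr$: each $E^i$ contributes $\rk E^i-r$ if $1\le i\le n$ and $\rk E^i$ if
$i>n$, and this contribution is zero when $E^i$ is $0$ or $E$. So
Lemma~\ref{OPS} applies. It shows that the graded pair is the one formed as in
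Section~\ref{Filt}, and that
$\mu_\rho(E_\bullet,\ual;\tau)=r\nu(E^\bullet,\tau)-aR$. By Riemann--Roch,
$M(E_\bullet,\ual)=\sum_{i\ge1}(p\rk E^i-r\chi(E^i))$. Therefore
\[
M(E_\bullet,\ual)+\delta\,\mu_\rho(E_\bullet,\ual;\tau)=r\cdot w(E^\bullet).
\]
The same computation with $l=0$ shows that trivial filtrations have weight
zero. Thus, \emph{the pair is $\delta$-(semi)stable if and only if
$w(E^\bullet)\ (\ge)\ 0$ for all non-trivial filtrations.}

\subsubsection{Boundedness}

\begin{Lem}\label{Bound}
If $(E,M,\tau)$ is $\delta$-semistable, then $H^1(E)=0$ and $E$ is globally
generated.
\end{Lem}
\begin{proof}
It suffices to show $H^1(E(-x))=0$ for all $x\in X$. If this fails, there is a
non-zero homomorphism $E\to\omega_X(x)$. Its image has Euler characteristic at
most $g$, so its kernel $E^1$ has rank $r-1$ and $\chi(E^1)\ge p-g$. By
(\ref{range}), the filtration $E\supset E^1\supseteq0$ has weight at most
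\[
\theta(r-1)-(p-g)+a\delta=g-\theta<0 . \qedhere
\]
\end{proof}

\subsubsection{Construction of the parameter space}

Let $U$ be a vector space of dimension $p$, and let
$\Gr\subset\Pe(\bigwedge^rU)$ be the Grassmannian of its $r$-dimensional
quotients $q\colon U\to Q$. Consider
\[
Z^\circ:=\Bigl\{\,(s,t)\in({\textstyle\bigwedge^r}U)^\vee\times U_{a,c}^\vee
\ \Bigm|\ s\ne0,\ [s]=[q]\in\Gr,\ t\text{ factors through }q_\rho\,\Bigr\}.
\]
This is the total space of the vector bundle $Q_\rho^\vee$ over the punctured
affine cone of $\Gr$. It is a smooth variety, and it is closed in $\{s\neq0\}$.
Let $Z$ be its closure in $(\bigwedge^rU)^\vee\times U_{a,c}^\vee$, so that
$Z\cap\{s\ne0\}=Z^\circ$. The variety $Z$ is invariant under $\GL(U)$ and under
rescaling $s$ and $t$ separately. In particular, its ideal has finitely many
bihomogeneous generators.

By (B), the projective scheme
\[
\Gi:=\Gi({\textstyle\bigwedge^r}U,d)\times\Gi(U_{a,c},m)
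\]
parameterizes quadruples $(L,s,M,t)$ with
$s\colon\bigwedge^rU\otimes\Oh\to L$ and $t\colon U_{a,c}\otimes\Oh\to M$. A
generator $f$ of bidegree $(i,j)$ gives a section $f(s,t)$ of
$L^{\otimes i}\otimes M^{\otimes j}$ on $\Gi\times X$. Using (A), we define
\[
Y\subset\Gi
\]
as the closed subscheme over which all these sections vanish. In other words,
the condition is that $(s,t)$ be a morphism to $Z$ in local trivializations of
$L$ and $M$.

Let $Y^\circ\subset Y$ be the open subscheme where $s$ is surjective along all
of $X$. For a morphism $S\to Y^\circ$, the local maps $(s,t)$ land in
$Z^\circ$. Thus $s$ defines a morphism $S\times X\to\Gr$, that is, a quotient
bundle $q\colon U\otimes\Oh\to E_S$, and $t$ factors uniquely through $q_\rho$.
Hence \emph{$Y^\circ$ represents the functor of equivalence classes of families
$(E_S,M_S,\tau_S)$ of type $(d,r,m)$ equipped with a surjection
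$q\colon U\otimes\Oh\to E_S$.} The inverse correspondence is
\[
L=\det E_S,\qquad s={\textstyle\bigwedge^r}q,\qquad t=\tau_S\circ q_\rho .
\]
We write $\mathcal{U}$ for the resulting family of $\rho$-pairs over $Y^\circ$.
A point of $Y$ will be called \emph{complete} if it lies in $Y^\circ$ and
$U\to H^0(E)$ is an isomorphism. In this case $H^1(E)=0$, because $\chi(E)=p$.

\subsubsection{The group action}

The group $\GL(U)$ acts on $\Gi$ and on $Y$, and the scalars act trivially. On
$Y^\circ$, an element $h$ replaces $q$ by $q\circ h^{-1}$ and leaves the
$\rho$-pair unchanged. So \emph{two complete points lie in the same
$\SL(U)$-orbit if and only if their pairs are equivalent.}

Choose an integer $k>0$ such that $k\theta$ and $k\delta$ are integers. The
line bundle $\Oh_\Gi(k\theta,k\delta)$ is naturally $\SL(U)$-linearized, and it
is ample relative to $\Jac^d\times\Jac^m$. We make it ample by tensoring with
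the pullback of a sufficiently ample line bundle on $\Jac^d\times\Jac^m$. The
latter is given the trivial linearization and does not affect the numbers
$\mu(\la,y)$. Semistability on $Y$ refers to this linearization.

\begin{Thm}\label{Quot}
{\rm i)} Every semistable point of $Y$ is complete.

{\rm ii)} A complete point is semistable, stable, or polystable if and only if
its $\rho$-pair is $\delta$-semistable, $\delta$-stable, or
$\delta$-polystable, respectively.
\end{Thm}

We first deduce the main result and then prove this theorem.

\subsubsection{Proof of Theorem~\ref{Main}}

Let $\pi\colon Y^{ss}\to\cM^{ss}:=Y^{ss}\catqot\SL(U)$ be the quotient, and put
$\cM^s:=\pi(Y^s)$. By Theorem~\ref{Mum}, $\cM^{ss}$ is projective and $\cM^s$
is open. The morphism $\pi$ is also $\GL(U)$-invariant, since the scalars act
trivially and $\C^*\times\SL(U)\to\GL(U)$ is faithfully flat. By
Theorem~\ref{Quot}, $Y^{ss}\subset Y^\circ$, and $\mathcal{U}$ restricts to a
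family of $\delta$-semistable pairs over $Y^{ss}$.

Let $(E_S,M_S,\tau_S)$ be a family of $\delta$-semistable pairs. By
Lemma~\ref{Bound} and base change, $\pi_{S*}E_S$ is locally free of rank $p$,
has fibres $H^0(E)$, and generates $E_S$. Trivializing it over open sets $S_i$
covering $S$, we get morphisms $\beta_i\colon S_i\to Y^\circ$ which pull
$\mathcal{U}$ back to the given family. Their images consist of complete
points, so they land in $Y^{ss}$ by Theorem~\ref{Quot}. A change of
trivialization changes $\beta_i$ by a morphism to $\GL(U)$. Hence the
$\pi\circ\beta_i$ glue to a morphism $S\to\cM^{ss}$ which depends only on the
class of the family and is compatible with base change. This defines
$\vartheta^{ss}$, and $\vartheta^{ss}(\mathcal{U})=\pi$.

Given $\vartheta'$, the morphism
$\vartheta'(\mathcal{U})\colon Y^{ss}\to\mathcal N$ is invariant, because the
two pullbacks of $\mathcal{U}$ to $\SL(U)\times Y^{ss}$ are equivalent. So it
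equals $\phi\circ\pi$ for a unique $\phi$. Since every family is locally a
pullback of $\mathcal{U}$, the equation $\vartheta'(\mathcal{U})=\phi\circ\pi$
is equivalent to $\vartheta'=h(\phi)\circ\vartheta^{ss}$. This proves~1.

The orbits in $Y^{ss}$ correspond to the classes of $\delta$-semistable pairs,
and the closed orbits to the $\delta$-polystable ones. Thus 3.\ follows from
Theorem~\ref{Mum}~i). A family is $\delta$-stable if and only if the $\beta_i$
land in $Y^s$. So the argument for 1.\ applies to $Y^s\to\cM^s$ and $\uM^s$.
The fibres of this map are orbits, and 2.\ follows.

For ii), let $Y'\subset Y^s$ be the invariant open subscheme where $\tau$ is
surjective along $X$. For large $n$, the scheme $F$ is cut out by the degree
$n$ part $I\subset S^nV$ of its ideal, which is a subrepresentation. The
section defined by a surjective $\tau$ factors through the bundle with fibre
$F$ if and only if $S^n\tau$ vanishes on the subbundle of $S^nE_\rho$
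associated with $I$. By (A), this condition defines a closed subscheme
$Y_F\subset Y'$. It is invariant, since the condition does not involve $q$. A
$\delta$-stable family belongs to $\uM^s_F$ if and only if the $\beta_i$ factor
through $Y_F$. By Theorem~\ref{Mum}~ii), the categorical quotient $\cM^s_F$ of
$Y_F$ is a closed subscheme of the open subscheme $\pi(Y')\subset\cM^s$, and
its points are the orbits in $Y_F$. The argument for 1.\ now shows that it is a
coarse moduli space for $\uM^s_F$.\qed

\subsubsection{Proof of Theorem~\ref{Quot}}

\subsubsection*{The weights of a point of $Y$}

Let $y=(L,s,M,t)$ be any point of $Y$. The image of $s$ is $L(-\Delta)$ for an
effective divisor $\Delta$. The surjection
$\bigwedge^rU\otimes\Oh_X\to L(-\Delta)$ defines a morphism
$X\to\Pe(\bigwedge^rU)$. It maps $X\setminus\Delta$, and hence all of $X$, into
$\Gr$. We obtain a quotient bundle $q\colon U\otimes\Oh_X\to E$ of rank $r$
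with $\det E=L(-\Delta)\subset L$ and $s=\bigwedge^rq$. The homomorphism $t$
vanishes on $\ker q_\rho$ over $X\setminus\Delta$, hence everywhere. So
$t=\tau\circ q_\rho$ with $\tau\colon E_\rho\to M$ non-zero. Note that
\begin{equation}\label{chi}
\chi(E)=p-\deg\Delta .
\end{equation}

Let $U^\bullet$ be a filtration of $U$. Choose a grading which splits it, and
let $\la$ and $D$ be as in Lemma~\ref{OPS}. That lemma gives
\[
\tfrac1k\,\mu(\la,y)=\theta\bigl(p\,\nu(U^\bullet,s)-rD\bigr)
+\delta\bigl(p\,\nu(U^\bullet,t)-aD\bigr).
\]
Using $r\theta+a\delta=p$ and Lemma~\ref{Gen}, we find
$\mu(\la,y)=kp\cdot w_y(U^\bullet)$, where
\begin{equation}\label{wy}
w_y(U^\bullet):=\sum_{i\ge1}\bigl(\theta\rk\gen{U^i}-\dim U^i\bigr)
+\delta\,\nu(\gen{U^\bullet},\tau).
\end{equation}
Trivial filtrations have weight zero. By Theorem~\ref{HM} and
Lemma~\ref{OPS}~i), \emph{$y$ is (semi)stable if and only if
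$w_y(U^\bullet)\ (\ge)\ 0$ for all non-trivial filtrations.}

\subsubsection*{Semistable points are complete}

Let $y$ be semistable. We test it on two filtrations with $U^2=0$, using
(\ref{range}). For $U^1:=\ker(U\to H^0(E))$, we have $\gen{U^1}=0$ and
$w_y(U^\bullet)=-\dim U^1$. So $U\to H^0(E)$ is injective.

If $H^1(E)\ne0$, choose a non-zero homomorphism $E\to\omega_X$, and put
$U^1:=\ker(U\to H^0(\omega_X))$. Then $\dim U^1\ge p-g$ and
$\rk\gen{U^1}\le r-1$, so that
\[
w_y(U^\bullet)\le\theta(r-1)-(p-g)+a\delta=g-\theta<0 .
\]
This is impossible, and hence $H^1(E)=0$. Now (\ref{chi}) yields
$p\le h^0(E)=p-\deg\Delta$. Thus $\Delta=0$ and $U\cong H^0(E)$, which
proves~i).

\subsubsection*{The identification of the semistable and the stable points}

From now on, $y$ is complete, and we identify $U$ with $H^0(E)$. A filtration
$E^\bullet$ of $E$ gives the filtration $H^0(E^\bullet)$ of $U$. A filtration
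$U^\bullet$ of $U$ gives the subbundles $\gen{U^i}_+$. By Lemma~\ref{Plus} and
because $E_+=E$, they form a filtration $\gen{U^\bullet}_+$ of $E$.

\begin{Prop}\label{Comp}
{\rm i)} For every $E^\bullet$, we have $w_y(H^0(E^\bullet))\le w(E^\bullet)$.
If equality holds, then $\gen{H^0(E^\bullet)}=E^\bullet$.

{\rm ii)} For every $U^\bullet$, we have
$w(\gen{U^\bullet}_+)\le w_y(U^\bullet)$. If equality holds, then
$\gen{U^\bullet}_+=\gen{U^\bullet}$ and $H^0(\gen{U^\bullet})=U^\bullet$.
\end{Prop}
\begin{proof}
We have $\gen{H^0(E^i)}\subseteq E^i$ and $\gen{U^i}_+\subseteq\gen{U^i}$. By
(\ref{mono}), the terms involving $\nu$ in (\ref{w}) and (\ref{wy}) therefore
satisfy the asserted inequalities. Dropping these terms, we get
\[
w(E^\bullet)-w_y(H^0(E^\bullet))\ \ge\
\sum_{i\ge1}\Bigl(\theta\bigl(\rk E^i-\rk\gen{H^0(E^i)}\bigr)+h^1(E^i)\Bigr),
\]
and, by Lemma~\ref{Plus} applied to each $\gen{U^i}$,
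\begin{align*}
w_y(U^\bullet)-w(\gen{U^\bullet}_+)
&\ge\sum_{i\ge1}\Bigl(\theta\bigl(\rk\gen{U^i}-\rk\gen{U^i}_+\bigr)
 +\chi(\gen{U^i}_+)-\dim U^i\Bigr)\\
&\ge\sum_{i\ge1}\Bigl((\theta-g)\bigl(\rk\gen{U^i}-\rk\gen{U^i}_+\bigr)
 +\bigl(h^0(\gen{U^i})-\dim U^i\bigr)\Bigr).
\end{align*}
Since $\theta>g$ and $U^i\subseteq H^0(\gen{U^i})$, both lower bounds are sums
of non-negative terms. If all terms vanish, we obtain the stated identities,
because nested subbundles of equal rank coincide.
\end{proof}

By i), the pair $(E,M,\tau)$ is $\delta$-semistable if $y$ is semistable. By
ii), the converse holds. Assume now that both are semistable, so that all
weights are non-negative. Then equality holds in i) whenever $w(E^\bullet)=0$,
and in ii) whenever $w_y(U^\bullet)=0$. Consequently,
\begin{equation}\label{bij}
E^\bullet\longmapsto H^0(E^\bullet)\qquad\text{and}\qquad
U^\bullet\longmapsto\gen{U^\bullet}
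\end{equation}
are mutually inverse bijections between the filtrations of weight zero of $E$
and those of $U$. Both maps take trivial filtrations to trivial ones. Hence $y$
is stable if and only if the pair is $\delta$-stable.

\subsubsection*{The identification of the polystable points}

Let $y$ be semistable. In Theorem~\ref{HM}~ii), we may replace $\la$ by a
positive power. So it suffices to consider the one parameter subgroups of
Lemma~\ref{OPS} which belong to gradings of $U$ with $w_y(U^\bullet)=0$. Take
one of them, and put $E^\bullet:=\gen{U^\bullet}$. By Lemmas~\ref{OPS}
and~\ref{Gen},
\[
y_\infty=(L,\gr s,M,\gr t)
=\bigl(\det(\gr E),\ {\textstyle\bigwedge^r}(\gr q),\ M,\
\gr\tau\circ(\gr q)_\rho\bigr).
\]
This point is semistable, hence complete. In particular, $\bigwedge^r(\gr q)$
is surjective, and so is $\gr q$. Thus, the $\rho$-pair of $y_\infty$ is
$(\gr E,M,\gr\tau)$. It follows that $y_\infty$ lies in the orbit of $y$ if and
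only if $(E,M,\tau)$ is equivalent to $(\gr E,M,\gr\tau)$. By (\ref{bij}), the
filtrations $E^\bullet$ which occur here are exactly those of weight zero. So
$y$ is polystable if and only if $(E,M,\tau)$ is $\delta$-polystable. This
completes the proof of Theorem~\ref{Quot}, and with it that of
Theorem~\ref{Main}.\qed

\section{Examples}

Condition (\ref{theta}) does not involve $m$, and it involves $\rho$ only
through the degree $a$. We list the degrees in which the construction applies
to $E$ itself, without twisting.

\subsection{Vector bundles}
For the trivial representation, $a=0$, and $\delta$-semistability is the usual
semistability of $E$. The condition is $d>r(2g-1)$. It cannot be relaxed to
$d\ge r(2g-1)$ in Lemma~\ref{Bound}, since $\omega_X(x)^{\oplus r}$ is
semistable and not globally generated.

\subsection{Framed modules}
For $V=(\C^r)^{\oplus c}$, a pair is given by a homomorphism
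$\phi\colon E\to M^{\oplus c}$, and the condition is $d>r(2g-1)+\delta$. Put
$\varepsilon(E'):=0$ if $E'\subset\ker\phi$, and $\varepsilon(E'):=1$
otherwise. Then $\nu(E^\bullet,\tau)=\sum_{i\ge1}\varepsilon(E^i)$. So
(\ref{w}) is a sum over the members of the filtration, and one recovers the
known (semi)stability condition
\[
\frac{d-\delta}{r}\ (\ge)\ \frac{\deg E'-\delta\,\varepsilon(E')}{\rk E'}
\]
on non-zero proper subbundles $E'$.

\subsection{Hitchin pairs and conic bundles}
Hitchin pairs belong to $V=\End(\C^r)\oplus\C$. After tensoring with the
determinant, this representation is polynomial of degree $r$, so the condition
is $d>r(2g-1+\delta)$. Conic bundles belong to $V=S^2\C^r$, and the condition
is $d>r(2g-1)+2\delta$.

\end{document}
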